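\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dlog}{\mathop{d\log}}
\newcommand{\sq}[1]{{#1}^{(2)}}
\newcommand{\spanned}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
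\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Coverings of inseparable Kummer surfaces]{A short proof of the group structure on the covering of an inseparable Kummer surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsumoto proved that an inseparable Kummer surface in characteristic $2$, with its $16$ curves contracted, is doubly covered by a non-normal surface which has the numerical invariants of an abelian surface and whose smooth locus is a group. We give a short proof for all five types of Kummer structure. It needs neither the structure of the Picard lattice nor normal forms for projective models. The coordinates of the group are read off from a $5$-dimensional space of $1$-forms, which turns out to be a hyperplane in $H^0(2M)$ for a nef divisor $M$ of square $2$.
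\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

For a supersingular abelian surface in characteristic $2$, the Kummer construction does not produce a K3 surface. Matsumoto \cite{Mat24} approached this missing case from the other end: he starts from a K3 surface with $16$ curves resembling those of a Kummer surface, and recovers a substitute for the abelian surface.

Throughout, $k$ is an algebraically closed field of characteristic $2$, and $\tilde X$ is a supersingular K3 surface over $k$. Let $\Gamma_1,\dots,\Gamma_{16}\subset\tilde X$ be smooth rational curves, $L\subset\Pic(\tilde X)$ their span, and $\bar L$ its saturation. The curves form a \emph{Kummer structure} if their configuration is
\[
16A_1,\quad 4D_4,\quad 2D_8,\quad 1D_{16},\quad\text{or}\quad 2E_8,
\]
and $[\bar L:L]=2^e$ with $e=5,2,1,1,0$ respectively. With such a structure, $\tilde X$ is called an \emph{inseparable Kummer surface}. We write $\phi\colon\tilde X\to X$ for the contraction of the curves. We call the type $16A_1$ \emph{multiplicative} and the other four \emph{additive}, and put
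\[
(G,\eps)=\begin{cases}(\mu_2,1)&\text{(multiplicative type)},\\ (\alpha_2,0)&\text{(additive type)}.\end{cases}
\]

\subsection{Main idea}

Let $V$ be the largest space of closed $1$-forms on $X^{\sm}$ that is stable under the Cartier operator. It has dimension at least $5$, and $V=W\eta$ for one form $\eta$ and a space $W$ of functions. Stability under the Cartier operator forces the polar divisor of $W$ to be \emph{even}, say $2M$. The divisor $M$ is nef, and we show that $N=H^0(M)$ has dimension $3$ and that not all products of two elements of $N$ lie in $W$. Riemann--Roch then leaves one possibility: $M^2=2$, and $W$ is a hyperplane of $H^0(2M)$.

This hyperplane contains the squares of the elements of $N$. Multiplication therefore defines an \emph{alternating} form
\[
N\times N\to H^0(2M)/W\cong k,
\]
which has a radical because $\dim N$ is odd. The radical tells us which $\eta$ to choose. For that choice $W$ contains both $N$ and its squares, so it is
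\[
\spanned{1,x,y,x^2,y^2}\quad\text{or}\quad\spanned{1,x,y,y^2,y^4}.
\]
The functions $\sqrt x$ and $\sqrt y$ are the coordinates of the group.

\subsection{Results}

We prove the following theorem. It comprises Proposition 4.10 and Theorem 7.1 of \cite{Mat24}, which together are the main result of that paper.

\begin{thm}[Matsumoto]\label{thm:main}
There is a canonical purely inseparable double covering $\pi\colon A\to X$, which is the quotient by an action of $G$, with the following properties.
\begin{enumerate}
\item\label{main:num} $A$ is integral and Gorenstein, $\omega_A\cong\cO_A$, and $h^i(\cO_A)=1,2,1$ for $i=0,1,2$. It is smooth above $\Sing(X)$.
\item\label{main:sing} $A$ is rational and $\Sing(A)$ has dimension $1$, so $A$ is not normal.
\item\label{main:group} $A^{\sm}$ has the structure of a group variety isomorphic to $\Ga^{\oplus2}$, with any prescribed point above $\Sing(X)$ as the origin. The group scheme $G$ acts by group automorphisms, and $\Fix(G)$ is a finite subgroup scheme of order $16$.
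\end{enumerate}
For the additive types, $A$ belongs to a $2$-dimensional family of $\alpha_2$-coverings of $X$, all satisfying \eqref{main:num} and \eqref{main:sing}.
\end{thm}

No result of \cite{Mat24} is used. Besides standard facts on surfaces and the Cartier operator, we quote only the formal equations of the singularities of $X$ (Section \ref{subsec:RDP}), which the original proof also quotes.

\subsection{Relations with earlier works}

The first coverings of this kind are due to Schr\"oer \cite{Sch07} and Kond\=o--Schr\"oer \cite{KS21}, who studied quotients of the self-product of a cuspidal curve.

The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{Mat24}. It studies embeddings of the lattices $\bar L$, classifies their orthogonal complements in $\Pic(\tilde X)$, and realizes generators of the complements by rational curves. This gives two projective models. Their equations are then reduced to normal forms by means of the equality $\dim V=5$, which rests on the Witt vector local cohomology computed in \cite{LMM21}. The group law is read off from the normal forms. Here the lattice theory and the two models are replaced by the argument sketched above, and the computation of $\dim V$ by a lower bound that requires taking at most two preimages under the Cartier operator.

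Several ingredients are borrowed. The use of $V$, and the proportionality of its elements, come from \cite{Mat24}. Remark 7.3 there observes, as a consequence of the normal forms, that the group law can be seen from the map to $\bP^4$ given by $V$. Section \ref{sec:covering} is a self-contained version of constructions of Bombieri--Mumford \cite{BM76} and Matsumoto \cite{Mat23a}. The ideal $\cI$ below and the use of duality on $X$ to control local classes also come from Matsumoto's work. Lemma \ref{lem:code} goes back to Nikulin \cite{Nik75}.

Katsura--Kond\=o--Sch\"utt \cite[Section 3]{KKS24} study the covering attached to disjoint rational curves with $2$-divisible sum. They show that the zero divisor of the corresponding $1$-form is twice the conductrix, and that for $16$ curves the conductrix has square $2$. Lemma \ref{lem:even} extends this evenness from one form to a space of forms, and the two cohomology groups that bound $\dim N$ in the multiplicative case are computed there too.

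\subsection{Structure of this paper}

Section \ref{sec:prelim} collects preliminaries. In Section \ref{sec:forms} we show $\dim V\ge5$. In Section \ref{sec:covering} we construct the coverings and compute their invariants. Section \ref{sec:M} studies $M$ and selects the canonical covering, and Section \ref{sec:group} gives its group structure. In Section \ref{sec:comparison} we check that the covering and the group law agree with the original ones.

\section{Preliminaries}\label{sec:prelim}

The surface $X$ is normal, projective and Gorenstein, with $\omega_X\cong\cO_X$ and $h^i(\cO_X)=1,0,1$. Put $U=X^{\sm}$ and $K=k(X)$, and fix a nowhere vanishing $2$-form $\omega$ on $U$. Note that $H^0(U,\cO_U)=k$. For a subset $S$ of a ring, $\sq S$ denotes the set of squares of its elements.

\subsection{The Cartier operator}

We refer to \cite[Section 0.2]{Ill79}. In local coordinates $s,t$ on $U$, the Cartier operator sends a closed form $p\,ds+q\,dt$ to $\sqrt{p_s}\,ds+\sqrt{q_t}\,dt$. It is additive and locally surjective onto $\Omega^1_U$, and it satisfies $C(g^2\xi)=gC(\xi)$ and $C(g\,dg)=dg$. A form is locally exact if and only if $C\xi=0$, and locally the $\dlog$ of a unit if and only if $C\xi=\xi$.

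Let $\Omega\supset\cZ\supset\cB$ be the direct images on $X$ of the sheaves of all, of closed, and of locally exact $1$-forms on $U$. The subsheaf $d\cO_X\subset\cB$ agrees with $\cB$ on $U$, and there is an exact sequence
\begin{equation}\label{eq:frob}
0\to\cO_X\xrightarrow{g\mapsto g^2}\cO_X\xrightarrow{d}d\cO_X\to0 .
\end{equation}
Hence $H^0(d\cO_X)=0$ and $h^1(d\cO_X)\le1$. We let $\cO_X$ act through squares on $\cZ$, on $\cB$, and on the last two terms of \eqref{eq:frob}. Then all these sheaves are coherent and $d$ and $C$ are linear, so exactness may be checked after completion.

Let $V\subset H^0(\Omega)$ be the space of forms $\xi$ such that $\xi,C\xi,C^2\xi,\dots$ are all closed. It is finite-dimensional, and contains every $C$-stable subspace of $H^0(\cZ)$. By semilinear algebra,
\[
V=V_{\nil}\oplus(V^{C=1}\otimes_{\bF_2}k),
\]
where $C$ is nilpotent on $V_{\nil}$. The sequence $1\to\cO_U^*\xrightarrow{2}\cO_U^*\to\dlog\cO_U^*\to0$ gives
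\begin{equation}\label{eq:log}
V^{C=1}\cong\Pic(U)[2]=\bar L/L\cong\bF_2^{\,e},\qquad \dlog f\mapsto\tfrac12\divi(f)|_U .
\end{equation}
Here we used that $\Pic(U)=\Pic(\tilde X)/L$ and that the discriminant group of $L$ is killed by $2$.

\begin{lem}\label{lem:formula}
Let $\eta\ne0$ be a closed rational form with $C\eta=\eps\eta$. Write $\eta=df/f^{\eps}$, and let $F=\sq K(f)$, a subfield of index $2$ in $K$. Then $g\eta$ is closed if and only if $g\in F$. In that case $C(g\eta)=c(g)\eta$ for some $c(g)\in K$, and
\begin{equation}\label{eq:key}
dg=\bigl(\eps g+c(g)^2\bigr)\eta .
\end{equation}
\end{lem}

\begin{proof}
The form $g\eta$ is closed if and only if $dg\wedge df=0$, that is, $g=p^2+q^2f$ with $p,q\in K$. Then $dg=q^2f^{\eps}\eta$. Moreover $c(g)=q$ if $\eps=0$, and $c(g)=p$ if $\eps=1$.
\end{proof}

The same proof applies to the fraction field of a completed local ring of $X$.

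\begin{lem}\label{lem:even}
Let $V'\subset V$ be a nonzero $C$-stable subspace. Along any curve in $U$, the least vanishing order of the elements of $V'$ is even.
\end{lem}

\begin{proof}
Let the curve be $(t=0)$ near a general point, and suppose that $\xi=t^{2n+1}(p\,ds+q\,dt)\in V'$ has order exactly $2n+1$. Closedness gives $(tp)_t=(tq)_s$, so $t$ divides $p$, and hence does not divide $q$. The coefficient of $dt$ in $C\xi$ is $t^n\sqrt{q+tq_t}$, which has order $n<2n+1$.
\end{proof}

\subsection{The singularities}\label{subsec:RDP}

A supersingular K3 surface has infinite height. By \cite[Theorem 1.2]{Mat23b}, if a surface with rational double points has such a K3 surface as its minimal resolution, then its singularities of type $D$ and $E$ have coindex $0$ in Artin's classification \cite{Art77}. Thus the completed local ring at $P\in\Sing(X)$ is
\[
R=k[[x,y,z]]/(z^2+\varphi(x,y)),
\]
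with $\varphi$ as follows. The table also defines an integer $r$ and, for the additive types, elements $a,b$ with $\varphi=xa^2+yb^2$.
\[
\begin{array}{llll}
\toprule
P&\varphi&r&(a,b)\\
\midrule
A_1&xy&1&\\
D_{4r}&xy^{2r}+x^2y\quad&1,2,4\quad&(y^r,x)\\
E_8&x^3+y^5&2&(x,y^2)\\
\bottomrule
\end{array}
\]
Put $\eta_P=dx/\varphi_y=dy/\varphi_x$. It equals $\dlog x$ for $A_1$, and $d(x/b^2)$ otherwise. The forms $\eta_P$ and $dz$ are a basis of the $1$-forms on the punctured spectrum of $R$, so
\[
\hat\Omega_P=R\eta_P\oplus R\,dz,\qquad R\,dR=(\varphi_x,\varphi_y)\eta_P\oplus R\,dz .
\]
The ideal $I=(x,y^r,z)\subset R$ contains $\varphi_x$ and $\varphi_y$. Let $\cI\subset\cO_X$ be the ideal sheaf that is given by $I$ at each $P$ and is trivial on $U$, and put
\[
\Lambda=\cO_X/\cI=\prod_{P}k[y]/(y^r).
\]
Then $\Lambda=k^{16}$ in the multiplicative case, and $\dim\Lambda=4$ in each additive case. Taking the coefficient of $\eta_P$ modulo $I$ defines an $\cO_X$-linear map
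\[
\rho\colon\Omega\to\Lambda,\qquad\text{with}\quad\rho(d\cO_X)=0 .
\]

\begin{defn}
A form $\eta\in V$ is \emph{admissible} if $C\eta=\eps\eta$ and $\rho(\eta)$ is a unit.
\end{defn}

The second condition says that $\eta$ generates each $\hat\Omega_P/R\,dR$, so it does not depend on the coordinates. It implies that $\eta,dz$ is a basis of $\hat\Omega_P$.

\subsection{Divisors on $\tilde X$}

Let $M\ne0$ be a nef effective divisor on $\tilde X$. If $M^2>0$, its positive multiples have no higher cohomology. If $M^2=0$, it is linearly equivalent to $m$ fibers of a genus one fibration over $\bP^1$, for some $m\geq1$. See \cite[Chapter 2, Section 3]{Huy16} and \cite[Section 3]{RS81}. Thus, for $n\ge1$,
\begin{equation}\label{eq:nef}
h^0(nM)=\begin{cases}2+n^2M^2/2&(M^2>0),\\ 1+nm&(M^2=0).\end{cases}
\end{equation}

A class of square $-2$ in $\bar L$ is effective up to sign, and is orthogonal to the pullback of an ample divisor on $X$, so it lies in $L$. Hence $L$ is the root sublattice of $\bar L$. In \cite[Definitions 3.9 and 4.1]{Mat24} a Kummer structure is defined through the type and the index of this root sublattice, which is therefore the condition we stated.

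\begin{lem}\label{lem:code}
In the multiplicative case, let $Q\subset\bF_2^{16}$ consist of the indicator functions of the sets $J$ with $\sum_{i\in J}\Gamma_i\in2\Pic(\tilde X)$. The $16$ indices can be identified with $\bF_2^4$ so that $Q$ is the space of affine functions.
\end{lem}

\begin{proof}
We have $Q\cong\bar L/L$, so $|Q|=32$. The class $\frac12\sum_{i\in J}\Gamma_i$ has square $-|J|/2$, which is even and different from $-2$. Hence $|J|\in\{0,8,12,16\}$. Let $n$ and $n'$ be the numbers of sets with $|J|=12$ and $|J|=16$. The function $\chi(J)=16-2|J|$ is the sum of the $16$ characters of $Q$ given by the coordinates. By orthogonality, $\sum_J\chi(J)=16-8n-16n'$ is a non-negative multiple of $32$, so $n+2n'=2$. Likewise $\sum_J\chi(J)^2=256+64n+256n'\ge32\cdot16$, with equality only if the characters are distinct. So $(n,n')=(0,1)$ and equality holds. Thus $Q$ contains the constant function $1$, and the $16$ coordinates are exactly the $16$ linear forms on $Q$ that take the value $1$ on it.
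\end{proof}

\section{Spaces of $1$-forms}\label{sec:forms}

This section proves the following.

\begin{prop}\label{prop:V}
An admissible form exists, $\dim V\ge5$, and any two elements of $V$ are linearly dependent over $K$.
\end{prop}

The last assertion follows from the second. Indeed, if $\xi,\xi'\in V$ and $\xi\wedge\xi'\ne0$, then $\xi\wedge\xi'\in k^*\omega$. So $\Omega^1_U\cong\cO_U^{\oplus2}$, and $\dim V\le2$. The first two assertions are contained in Lemmas \ref{lem:mult} and \ref{lem:add}.

\subsection{Multiplicative type}

\begin{lem}\label{lem:mult}
The map $\rho$ sends $V^{C=1}$ isomorphically onto $Q\subset k^{16}$. In particular $\dim V\ge5$, and there is exactly one admissible form.
\end{lem}

\begin{proof}
By \eqref{eq:log}, the elements $\dlog f$ of $V^{C=1}$ correspond bijectively to the sets $J$ in $Q$, through $\divi_{\tilde X}(f)\equiv\sum_{i\in J}\Gamma_i\pmod2$. At $P=\phi(\Gamma_i)$, the class group of $R$ has order $2$ and is generated by $\frac12\divi(x)$. So $f$ is the product of a unit, a square, and $x^j$ with $j\in\{0,1\}$, and $\rho(\dlog f)$ takes the value $j$ at $P$. Since $x$ has order $1$ along $\Gamma_i$, we have $j=1$ if and only if $i\in J$. The only unit in $Q$ is $1$.
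\end{proof}

\subsection{Additive type}

In this subsection $\eps=0$.

\begin{lem}\label{lem:local}
There are exact sequences
\[
0\to\cB\to\cZ\xrightarrow{C}\Omega\xrightarrow{\rho}\Lambda\to0,
\qquad
0\to d\cO_X\to\cB\xrightarrow{\beta}\Lambda\to0,
\]
where $\beta(q^2\eta_P)=q\bmod I$. In particular $\rho(\xi)=\beta(\xi)^2$ for $\xi\in\cB$. Moreover,
\begin{equation}\label{eq:local}
C(x\eta_P)=b\eta_P,\qquad C(y\eta_P)=a\eta_P .
\end{equation}
\end{lem}

\begin{proof}
We work in $R=S\oplus Sz$, where $S=k[[x,y]]\supset\sq R$. Write $g\in S$ as $g_0^2+g_1^2x+g_2^2y+g_3^2xy$ with $g_i\in S$, and put $\gamma(g)=g_1b+g_2a+g_3z$. Then $\gamma(S)=I$ and $dg=\gamma(g)^2\eta_P$. By Lemma \ref{lem:formula}, $C(g\eta_P)=\gamma(g)\eta_P$. This gives \eqref{eq:local}.

Modulo $dR$, any form is $(g+g'z)\eta_P+g''z\,dz$ with $g,g',g''\in S$. Its differential is $(g'+\gamma(g'')^2z)\,\eta_P\wedge dz$. So it is closed if and only if $g'=0$ and $g''=q^2$ with $q\in R$, and then $C$ sends it to $\gamma(g)\eta_P+q\,dz$. Hence the image of $C$ is $I\eta_P\oplus R\,dz$, and its kernel is $dR+\sq R\eta_P$. Finally, the coefficient of $dz$ in $d(g+g'z)$ is $g'$, so $dR\cap R\eta_P=dS=\sq I\eta_P$.
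\end{proof}

Call a hyperplane $\Ker\tau\subset\Lambda$ \emph{non-degenerate} if it contains no nonzero ideal. Equivalently, the bilinear form $(p,q)\mapsto\tau(pq)$ on $\Lambda$ is perfect.

\begin{lem}\label{lem:add}
\leavevmode
\begin{enumerate}
\item\label{add:B} $H^1(\cB)=0$, and $\beta$ maps $H^0(\cB)$ bijectively onto a non-degenerate hyperplane. The admissible forms are a dense open subset of the $3$-dimensional space $H^0(\cB)$.
\item\label{add:V} $\rho(V)$ is a non-degenerate hyperplane, and $\dim V\ge5$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{add:B} Consider the exact sequence
\[
0\to H^0(\cB)\xrightarrow{\beta}\Lambda\to H^1(d\cO_X)\to H^1(\cB)\to0 .
\]
Suppose the image of $\beta$ contains a nonzero ideal. Then there is $\xi\ne0$ in $H^0(\cB)$ such that $\beta(\xi)$ is killed by the ideal sheaf $\fm$ of a point, and $q\mapsto q^2\xi$ is a homomorphism $\fm\to d\cO_X$. By Serre duality, $\Ext^1(\fm,\cO_X)=H^1(\fm)^\vee=0$, so this homomorphism lifts to the middle term of \eqref{eq:frob}. The image of $1\in\fm(U)$ is a regular function $g$ on $U$ with $dg=\xi$. But $g$ is constant, a contradiction.

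In particular $\beta$ is not surjective. As $h^1(d\cO_X)\le1$, its image is a hyperplane and $H^1(\cB)=0$. This hyperplane is not one of the maximal ideals, so its general element is a unit.

\eqref{add:V} Since $H^1(\cB)=0$, any $\xi\in V$ with $\rho(\xi)=0$ is $C\xi'$ for some $\xi'\in H^0(\cZ)$, and then $\xi'\in V$. Thus
\[
0\to H^0(\cB)\to V\xrightarrow{C}V\xrightarrow{\rho}\Lambda
\]
is exact, and $\dim\rho(V)=3$.

For type $4D_4$, squaring is an automorphism of the ring $\Lambda=k^4$. So $\rho(V)=\rho(H^0(\cB))$ is non-degenerate by \eqref{add:B}, and $\dim V\ge3+e=5$.

For the other types $r$ is even, and $\Lambda=\sq\Lambda\oplus\sq\Lambda y$. The kernel of squaring is the $2$-dimensional ideal $y^{r/2}\Lambda$. By \eqref{add:B}, it meets $\beta(H^0(\cB))$ in a line which is not an ideal, and which is therefore spanned by $\nu y^{r/2}$ for a unit $\nu$. It follows that $\rho(H^0(\cB))$ has dimension $2$, so equals $\sq\Lambda$. It also follows that there is a nonzero $\xi_1\in H^0(\cB)$ which at each $P$ has the form
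\[
\xi_1=\nu^2y^r\eta_P+dp\qquad(\nu\in R^*,\ p\in R).
\]
As $\rho(\xi_1)=0$, we have $\xi_1=C\xi_2$ with $\xi_2\in V$. At $P$, a preimage under $C$ is unique modulo $\hat\cB_P$, so we can compute it from \eqref{eq:local}.

For types $2D_8$ and $1D_{16}$ we get $\xi_2\equiv\nu^4y\eta_P+p\,dp$. So $\rho(\xi_2)\in\nu^4y+\sq\Lambda$. The space $V_{\nil}$ contains $H^0(\cB)\oplus k\xi_2$, hence $\dim V\ge4+e=5$.

For type $2E_8$ we get $\xi_2\equiv\nu^4x\eta_P+p\,dp$, so $\rho(\xi_2)\in\sq\Lambda$. Adding an element of $H^0(\cB)$, we may assume $\rho(\xi_2)=0$. Then $\xi_2=C\xi_3$ with $\xi_3\in V$, and at each $P$ there are $\lambda,q\in R$ with
\begin{align*}
\xi_2&=(\nu^4x+\lambda^2y^2)\eta_P+p\,dp+dq,\\
\xi_3&\equiv(\nu^8y+\lambda^4x)\eta_P+p^3dp+q\,dq .
\end{align*}
So $\rho(\xi_3)\in\nu^8y+\sq\Lambda$. The space $V$ contains $H^0(\cB)\oplus k\xi_2\oplus k\xi_3$, hence $\dim V\ge5$.

For these three types, we have found that $\rho(V)=\sq\Lambda\oplus k\nu'y$ with $\nu'$ a unit of $\sq\Lambda$. A minimal ideal of $\Lambda$ is spanned by $(1_Py^{r-2})\,y$, where $1_P$ is the idempotent of a point $P$. Since $1_Py^{r-2}$ is a nonzero non-unit of $\sq\Lambda$, this ideal does not lie in $\rho(V)$.
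\end{proof}

\section{Coverings attached to admissible forms}\label{sec:covering}

Let $\eta$ be an admissible form, and let $f$ and $F$ be as in Lemma \ref{lem:formula}. On the field $F^{1/2}=K(\sqrt f)$ define a derivation $D$ by
\[
d(s^2)=D(s)^2\eta,\qquad\text{that is,}\qquad D(p+q\sqrt f)=q(\sqrt f)^{\eps}\quad(p,q\in K).
\]
It has kernel $K$ and satisfies $D^2=\eps D$. Consider the sheaf of $\cO_X$-algebras
\[
\cO_A=\{s\in F^{1/2}\mid s^2\in\cO_X,\ D(s)^2\in\cO_X\}.
\]
Locally on $U$ we can take $f$ regular, and invertible if $\eps=1$, and then $\cO_A=\cO_X\oplus\cO_X\sqrt f$. As $X$ is normal, $\cO_A$ is the direct image of its restriction to $U$, hence is coherent and reflexive. So it defines an integral surface $A$ with a purely inseparable double covering $\pi\colon A\to X$. The derivation $D$ preserves $\cO_A$ and has kernel $\cO_X$ on it. Since $D^2=\eps D$, it defines an action of $G$ with quotient $X$. The fixed scheme $\Fix(G)$ is cut out by $D(\cO_A)$.

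The differentials of $\sq{\cO_A}$ generate $\cO_U\eta$ on $U$, so the covering determines $\eta$ up to a scalar. For the additive types, Lemma \ref{lem:add}\eqref{add:B} thus gives a family of distinct coverings parametrized by a dense open subset of $\bP^2$.

\begin{prop}\label{prop:covering}
The surface $A$ satisfies Theorem \ref{thm:main}\eqref{main:num}. Its singular locus is the preimage of the zero locus of $\eta$ in $U$, and $\Fix(G)$ is finite of length $16$.
\end{prop}

\begin{proof}
Over $U$, the surface $A$ is locally the hypersurface $s^2=f$. It is Gorenstein, and singular exactly where $df=0$. There are no fixed points over $U$, as $D(\sqrt f)$ is a unit.

At $P\in\Sing(X)$, define a derivation $\delta$ of $R$ by $dg\equiv\delta(g)\,dz\pmod{R\eta}$. Squaring identifies the completed local ring of $A$ above $P$ with $R'=\Ker\delta$. The derivation $\delta^2$ kills $z$ and $f$, whose differentials are independent, so $\delta^2=0$. Together with $\delta(z)=1$, this gives $R=R'\oplus R'z$. The elements
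\[
x'=x+z\delta(x),\qquad y'=y+z\delta(y)
\]
lie in $R'$. Since $\delta(x),\delta(y)\in(\varphi_x,\varphi_y)\subset(x,y)R$, Nakayama's lemma shows that $x',y'$ generate $(x,y)R$. This ideal has colength $2$ in $R$, so $(x',y')R'$ has colength $1$ in $R'$. Hence $A$ is smooth above $P$.

Write $dx'=p\eta$ and $dy'=q\eta$. Then $\Fix(G)$ corresponds to $R'/(p,q)$, and
\[
R/(p,q)R\cong\hat\Omega_P/R\,dR\cong R/(\varphi_x,\varphi_y).
\]
So the length of $\Fix(G)$ above $P$ is $\dim k[[x,y]]/(\varphi_x,\varphi_y)$. This is $1$ for $A_1$ and $4r$ otherwise, and the total is $16$.

The pairing $\cO_A\times\cO_A\to\cO_X$, $(s,s')\mapsto(D+\eps)(ss')$, is perfect on $U$, as one sees in the basis $1,\sqrt f$. By reflexivity it gives $\cO_A\cong\mathcal{H}om_{\cO_X}(\cO_A,\omega_X)=\omega_A$. Therefore $h^0(\cO_A)=h^2(\cO_A)=1$, and it remains to show $\chi(\cO_A)=0$.

If $\eps=0$, then $D(\cO_A)=\{q\in\cO_X\mid q^2\eta\in d\cO_X\}=\cI$ by Lemma \ref{lem:local}. So $\chi(\cO_A)=\chi(\cO_X)+\chi(\cI)=2+(2-4)=0$.

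If $\eps=1$, then $\cO_A=\cO_X\oplus\cL$, where $\cL=\{q\sqrt f\mid q^2f\in\cO_X\}$ is the sheaf on which $D=1$. Write $\divi_{\tilde X}(f)=\sum_{i=1}^{16}\Gamma_i+2\Delta$. Then $\cL\cong\phi_*\cO(\Delta)$, with $\Delta^2=-8$ and $\Delta\cdot\Gamma_i=1$. So $R^1\phi_*\cO(\Delta)=0$, and $\chi(\cL)=-2$ by Riemann--Roch.
\end{proof}

\section{A nef divisor of square $2$}\label{sec:M}

Fix an admissible form $\eta$. By Proposition \ref{prop:V} and Lemma \ref{lem:formula}, $V=W\eta$ for a vector space $W$ with $1\in W\subset F$ and $\dim W\ge5$. By Lemma \ref{lem:even}, applied to $k\eta$ and to $V$, the zero divisor of $\eta$ on $U$ and the divisor of common zeros of $V$ on $U$ are both even. Let $2M$ be the first minus the second.

Since $\eta$ is part of a basis of $\Omega$ at each singular point, $M$ is an effective Cartier divisor on $X$ disjoint from $\Sing(X)$. We also regard it as a divisor on $\tilde X$. By construction,
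\[
W\subset H^0(2M),\qquad H^0(2M)\,\eta\subset H^0(\Omega),
\]
and the subsystem of $|2M|$ given by $W$ has no fixed component. So $M$ is nef and nonzero. Put $N=H^0(M)\subset K$.

\begin{prop}\label{prop:M}
We have $M^2=2$, $\dim N=3$, $\dim W=5$, and $\sq N\subset W$. Up to a scalar, there is exactly one admissible form for which $N\subset W$.
\end{prop}

\subsection{Sections of $M$}

\begin{lem}\label{lem:N}
We have $\dim N=3$, and there are $h,h'\in N$ with $hh'\notin W$. For the additive types, any nonzero $m\in N$ with $mN\subset W$ maps to a unit of $\Lambda$.
\end{lem}

\begin{proof}
\emph{Additive type.} By \eqref{eq:key}, a form $g\eta\in V$ is killed by $C$ if and only if $g$ is a square. So $H^0(\cB)=\sq N\eta$, and $\dim N=3$. Denote images in $\Lambda$ by a bar. We have $\beta(h^2\eta)=\bar h\beta(\eta)$ and $\rho(g\eta)=\bar g\rho(\eta)$, where $\beta(\eta)$ and $\rho(\eta)$ are units. By Lemma \ref{lem:add}, $N\to\Lambda$ is injective, and $\bar N$ and $\bar W$ are non-degenerate hyperplanes. Write $\bar N=\Ker\tau$. Then $\bar W=\{p\mid\tau(\mu p)=0\}$ for some $\mu\in\Lambda$. The annihilator of $\mu$ is an ideal contained in $\bar W$, so $\mu$ is a unit. If $mN\subset W$, then $\tau(\mu\bar m\bar N)=0$, so $\mu\bar m\in k$. Thus such elements $m$ form a space of dimension at most $1$, and its nonzero elements map to units.

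\emph{Multiplicative type.} First, $H^0(\cB)=0$. Indeed, if $\xi=g\eta\in V$ is killed by $C$, then $\xi=dg$ by \eqref{eq:key}. As $g$ is regular at $\Sing(X)$, we get $\xi\in H^0(d\cO_X)=0$.

Next we bound $\dim N$ using the decomposition $\cO_A=\cO_X\oplus\cL$. Near a point of $M$, let $t$ be an equation of $M$ and $\sqrt f$ a generator of $\cL$, so that $f$ is a unit with $\eta=\dlog f$. The form $t^{-2}df$ is regular and killed by $C$, hence is locally $df'$ with $f'$ regular. So $f=p^2+t^2f'$ with $p$ regular. The class of $p$ in $\cO_M$ is a unit, and is determined by the congruence $p^2\equiv f\pmod{t^2}$. Therefore the maps $\sqrt f\mapsto p$ glue to an isomorphism $\cL|_M\cong\cO_M$, and we obtain an exact sequence
\[
0\to\cL\to\cL(M)\to\cO_M(M)\to0 .
\]
A global section $q\sqrt f$ of $\cL(M)$ gives a form $q^2f\eta=q^2df$ in $H^0(\cB)$, so it is zero. Hence $h^0(\cO_M(M))\le h^1(\cL)=h^1(\cO_A)=2$, and $\dim N\le3$. Equality holds by \eqref{eq:nef}, as $h^0(2M)\ge5$.

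Finally, $H^0(\cB)=0$ implies $V_{\nil}=0$. By Lemmas \ref{lem:code} and \ref{lem:mult}, restriction to $\Sing(X)=\bF_2^4$ identifies $W$ with the $k$-span of $1$ and the coordinates $t_1,\dots,t_4$. Let $1,h,h'$ be a basis of $N$, and suppose that $h=1\cdot h$, $h'=1\cdot h'$ and $hh'$ all lie in $W$. On $\bF_2^4$ write $h=h_0+\sum h_it_i$ and $h'=h'_0+\sum h'_it_i$. The square-free monomials in the $t_i$ are linearly independent, so the coefficient $h_ih'_j+h_jh'_i$ of $t_it_j$ in $hh'$ vanishes for $i\ne j$. Then $1,h,h'$ are linearly dependent, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:M}}

By Lemma \ref{lem:N}, $h^0(M)=3$ and $h^0(2M)>\dim W\ge5$. By \eqref{eq:nef}, this forces $M^2=2$, $h^0(2M)=6$, and $\dim W=5$.

Suppose that $h\in N$ and $h^2\notin W$. Then $H^0(2M)\eta=V\oplus kh^2\eta$. This space consists of closed forms, and it is $C$-stable because $C(h^2\eta)=\eps h\eta$. This contradicts the maximality of $V$. So $\sq N\subset W$.

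The multiplication $N\times N\to H^0(2M)/W\cong k$ is therefore an alternating form, and it is nonzero by Lemma \ref{lem:N}. Its radical $\{m\in N\mid mN\subset W\}$ has dimension exactly $1$.

In the multiplicative case $\eta$ is the only admissible form, and $h=c(h^2)\in W$ for every $h\in N$. In the additive case the admissible forms are the $m^2\eta$ where $m\in N$ maps to a unit of $\Lambda$. Replacing $\eta$ with $m^2\eta$ replaces $N$ and $W$ with $m^{-1}N$ and $m^{-2}W$. The required inclusion then says that $m$ lies in the radical, and a generator of the radical does map to a unit by Lemma \ref{lem:N}. \qed

\section{Group structure}\label{sec:group}

From now on, $\eta$ is the admissible form with $N\subset W$, and $A$ is its covering. Put $X^\circ=X\setminus M$. The local coordinates of Section \ref{subsec:RDP} are no longer needed, and we reuse the letters $x,y$.

\subsection{Coordinates}

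Choose $O\in\Sing(X)$, and let $N_0\subset N$ and $W_0\subset W$ be the subspaces of functions vanishing at $O$. They have dimensions $2$ and $4$, and $N_0+\sq{N_0}\subset W_0$. If this sum is direct, take a basis $x,y$ of $N_0$. Otherwise, take $y\ne0$ with $y,y^2\in N_0$, and complete $y,y^2,y^4$ to a basis of $W_0$ by an element $x$. Then
\begin{equation}\label{eq:W}
W_0=\spanned{x,y,x^2,y^2}\qquad\text{or}\qquad W_0=\spanned{x,y,y^2,y^4}.
\end{equation}
In either case every element of $W_0$ is an additive polynomial in $x,y$.

\begin{lem}\label{lem:proper}
We have $F=k(x,y)$, and $(x,y)\colon X^\circ\to\bA^2$ is proper.
\end{lem}

\begin{proof}
Let $\Phi\colon\tilde X\dashrightarrow\bP^4$ be the map given by $W$. If its image were a curve, the curve would have degree $n\ge4$. As there is no fixed component, $2M$ would be numerically equivalent to $n$ times a divisor, which is impossible since $(2M)^2=8$. So $x$ and $y$ are algebraically independent.

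By \eqref{eq:W}, the closure of the image is
\[
(T_1^2=T_0T_3,\ T_2^2=T_0T_4)\qquad\text{or}\qquad(T_2^2=T_0T_3,\ T_3^2=T_0T_4).
\]
Indeed, each of these intersections meets $(T_0=0)$ only along a line, and its part $(T_0\ne0)$ is $\Spec k[x,y]$. Thus the image has degree $4$, and
\[
4\,[K:k(x,y)]\le(2M)^2=8,
\]
with equality only if there are no base points. Since $k(x,y)\subset F$ and $[K:F]=2$, equality holds. Hence $F=k(x,y)$, and $W$ defines a morphism $X\to\bP^4$. The preimage of $(T_0\ne0)$ is $X^\circ$.
\end{proof}

The space $W$ is stable under $c$. For $g\in W$, applying $\rho$ to \eqref{eq:key} shows that $\eps g+c(g)^2$ vanishes at $O$. Hence $c(x),c(y)\in W_0$. Put
\begin{equation}\label{eq:H}
H=\eps xy+x\,c(y)^2+y\,c(x)^2\in k[x,y].
\end{equation}
Then \eqref{eq:key} reads $dx=H_y\eta$ and $dy=H_x\eta$. So $dH=2H_xH_y\eta=0$ on $X$, and $H=w^2$ for a regular function $w$ on $X^\circ$.

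\begin{lem}\label{lem:basis}
The forms $\eta$ and $dw$ are a basis of $\Omega^1$ at every point of $X^\circ\cap U$.
\end{lem}

\begin{proof}
Over the complement of a finite subset of $\bA^2$, the surface $X^\circ$ is smooth, and is finite and flat of degree $2$. There $\cO_X$ is locally generated by one element over $\cO_{\bA^2}$, so $\Omega^1_{X^\circ/\bA^2}$ is locally generated by one element, and $dx$ and $dy$ do not vanish simultaneously. Hence $H_x$ and $H_y$ have only finitely many common zeros.

It follows that $X'=\Spec k[x,y,w]/(w^2+H)$ is a normal surface with function field $K$. The morphism $X^\circ\to X'$ is proper and birational, hence an isomorphism over the complement of a finite set. So, outside a finite subset of $X'$, both $\omega$ and
\[
\eta\wedge dw=\frac{dx\wedge dw}{H_y}=\frac{dy\wedge dw}{H_x}
\]
generate $\Omega^2$. By normality their ratio is a unit on $X'$. Its square is a unit of $k[x,y]$, so the ratio is constant.
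\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Consider the covering attached to any admissible form. It satisfies \eqref{main:num} by Proposition \ref{prop:covering}. It is singular along a curve, because the form vanishes on the corresponding divisor $M\ne0$. All admissible forms are proportional over $K$, so they give the same field $F$. Hence the covering has function field $F^{1/2}=k(\sqrt x,\sqrt y)$, and is rational. This proves \eqref{main:sing}, and also the last assertion of the theorem.

It remains to prove \eqref{main:group}. By Proposition \ref{prop:covering} and Lemma \ref{lem:basis}, $A^{\sm}=\pi^{-1}(X^\circ)$. The functions $u=\sqrt x$ and $v=\sqrt y$ satisfy
\begin{equation}\label{eq:D}
D(u)=\eps u+c(x),\qquad D(v)=\eps v+c(y)
\end{equation}
by \eqref{eq:key}, and so they are regular on $A^{\sm}$. By Lemma \ref{lem:proper}, the morphism
\[
\psi=(u,v)\colon A^{\sm}\to\bA^2
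\]
is birational and proper.

We show that $\psi$ is \'etale. We have $w=\eps uv+u\,c(y)+v\,c(x)$, where $c(x),c(y)\in k[u^2,v^2]$. So on $A^{\sm}$ we have
\[
dw=D(v)\,du+D(u)\,dv,
\]
which is the contraction of $du\wedge dv$ with the regular vector field $D$. Over $X^\circ\cap U$ we have locally $\Omega^1_A=(\pi^*\Omega^1_U/\cO_A\eta)\oplus\cO_A\,d\sqrt f$, so $dw$ has no zero there by Lemma \ref{lem:basis}. Hence $du\wedge dv$ has at most finitely many zeros. Being a section of a line bundle on a smooth surface, it has none.

Thus $\psi$ is proper, birational and \'etale, and so it is an isomorphism. It makes $A^{\sm}$ a group $\Ga^{\oplus2}$ whose origin is the point above $O$. By \eqref{eq:W} and \eqref{eq:D}, $D(u)$ and $D(v)$ are additive polynomials in $u,v$. This means that the comultiplication intertwines $D$ with $D\otimes1+1\otimes D$, that is, $G$ acts by group automorphisms. The scheme $\Fix(G)$ lies above $\Sing(X)$, hence in $A^{\sm}$, and it is the kernel of the homomorphism
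\[
(D(u),D(v))\colon\Ga^{\oplus2}\to\Ga^{\oplus2}.
\]
Its order is $16$ by Proposition \ref{prop:covering}. \qed

\section{Comparison with Matsumoto's construction}\label{sec:comparison}

Our group law depends only on the origin, since it is the unique one for which the functions $\sqrt g$ with $g\in W_0$ are additive. As $\psi$ is an isomorphism, the morphism $X^\circ\to X'$ of Lemma \ref{lem:basis} is finite, hence an isomorphism. So the affine equation $w^2=H(x,y)$, with $H$ as in \eqref{eq:H}, is a by-product of the proof.

In the two projective models of \cite[Sections 6.3 and 6.4]{Mat24}, the covering is defined by a form $\eta_0$, admissible up to a scalar, for which
\[
V=\spanned{1,x,y,x^2,y^2}\,\eta_0\qquad\text{or}\qquad V=\spanned{1,x,t,t^2,t^4}\,\eta_0 .
\]
By Proposition \ref{prop:M}, the space $N=\{h\in K\mid h^2\in W\}$ has dimension $3$. It is therefore $\spanned{1,x,y}$ or $\spanned{1,t,t^2}$, and is contained in $W$. Hence our covering and group law are those of \cite[Theorem 7.1]{Mat24}, and the two alternatives in \eqref{eq:W} are the surfaces of class $4$ and of class $2$ there.

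The paper \cite{Mat24} contains further results, which we neither use nor reprove: the existence criterion in terms of the Artin invariant, the bound on $\dim V$ for other configurations of curves, and the projective normal forms.

\end{document}
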